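\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rev}{\mathrm{rev}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The forgotten classes revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Novelli and Schilling that the
forgotten class of a permutation in $S_n$ is determined by its inversion
number and the relative order of $1$ and $n$, so that there are $n^2-3n+4$
classes. The proof is an induction whose only nontrivial case is one chain
of five equivalences. The description of the canonical elements by pattern
avoidance, on which the original proof rests, becomes a corollary.
\end{abstract}

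\maketitle

\section{Introduction}

The work of Lascoux and Sch\"utzenberger on the plactic
monoid~\cite{LS:1981} contains an alternative to the Knuth relations, now
called the \emph{forgotten relations}. On distinct letters they read
\begin{equation}
acb\equiv bac \quad\text{and}\quad bca\equiv cab
\qquad\text{for $a<b<c$,}
\end{equation}
and they may be applied to any three consecutive letters of a word. Both
allow the median of the three letters to jump over the other two, so we
shall use them as a single rule:
\begin{equation}
\label{eq:jump}
x\,y\,b\equiv b\,x\,y
\qquad\text{whenever $b$ lies between $x$ and $y$ in value.}
\end{equation}
The classes of the equivalence relation generated by this rule are the
\emph{forgotten classes}. For example, the six permutations in $S_4$ with
three inversions fall into the two classes
\begin{equation}
\{1432,\ 3142,\ 3214\}\qquad\text{and}\qquad\{2341,\ 2413,\ 4123\}.
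\end{equation}
Transported to inverse permutations, the relations give the twisted dual
equivalence used by Assaf in her work on LLT and Macdonald
polynomials~\cite{Assaf:2015,Assaf:2018}. For other equivalences generated
by replacing three-letter patterns, see~\cite{Kuszmaul:2013,LPRW:2012}.

Novelli and Schilling~\cite[Theorem~1]{NS:2008} proved that the inversion
number and the relative order of $1$ and $n$ form a complete set of
invariants, and that $S_n$ has $n^2-3n+4$ forgotten classes. They obtain a
lower bound on the number of classes from the invariants. For the upper
bound they list and count the permutations avoiding $213$, $312$, $13452$,
and $34521$, and show that the lexicographically minimal element of every
class is on this list. This last step is an induction that runs through both
bounds. It uses the five-letter identity $13452\equiv 12543$ and requires an
argument for each of the two long patterns. We know of no other written
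proof. Assaf uses the characterization, for inverse permutations, in the
proof of~\cite[Theorem~5.7]{Assaf:2015}, where its sufficiency is left as an
exercise in induction, and recalls it without proof
in~\cite[Section~3]{Assaf:2018}.

In this paper we prove the result, stated as Theorem~\ref{thm:classes}, by
connecting any two permutations with the same invariants directly. We need
no list of canonical elements, no pattern avoidance, and no identity other
than~\eqref{eq:jump}. Three ideas are taken from~\cite{NS:2008}: the
invariants and their behavior under reversal, the passage to a
lexicographically minimal word, and the use of the induction hypothesis to
replace a factor by a more convenient one with the same invariants. Our
contribution is the chain~\eqref{eq:chain}. It puts the letter $2$ in front,
rearranges the other letters by induction, and brings $2$ back on the other
side of $n$. No result from the literature is assumed.

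Section~\ref{sec:invariants} recalls the invariants. In
Section~\ref{sec:minimal} we move the smallest letter to one end of the word
and read off the values that the invariants take. The proof of
Theorem~\ref{thm:classes} is completed in
Section~\ref{sec:characterization}. Section~\ref{sec:patterns}, which is not
part of that proof, recovers the canonical elements of~\cite{NS:2008}.

\section{Invariants}
\label{sec:invariants}

All our words have distinct integer letters. An inversion of a word $w$ is a
pair of letters in which the larger stands to the left of the smaller, and
$\inv(w)$ is the number of inversions. A word of length at least two is
\emph{positive} if its smallest letter stands to the left of its largest
letter, and \emph{negative} otherwise. We call this its \emph{sign}.

Rule~\eqref{eq:jump} depends only on the relative order of the letters, so
any statement about the classes of $S_m$ applies to the arrangements of any
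$m$ letters. Also, $u\equiv v$ implies $xu\equiv xv$ for any new letter $x$.

\begin{remark}
\label{rem:invariants}
Equivalent words have the same inversion number and the same sign. Indeed,
on either side of~\eqref{eq:jump} the letter $b$ forms an inversion with
exactly one of $x$ and $y$. The letters other than $b$ keep their relative
order, and $b$ is neither the smallest nor the largest letter of the word.
\end{remark}

\begin{remark}
\label{rem:rev}
Let $\rev(w)$ be the word $w$ read backwards. Rule~\eqref{eq:jump} is
unchanged by reversal, so $\rev$ maps classes to classes. On words of length
$m$ it changes the sign, and $\inv(\rev(w))=\binom m2-\inv(w)$.
\end{remark}

\begin{remark}
\label{rem:all}
The inversion numbers of the arrangements of $m$ letters are exactly
$0,1,\dots,\binom m2$. To obtain them all, sort the decreasing word by
exchanging adjacent letters that are out of order. Each exchange removes one
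inversion.
\end{remark}

\section{Minimal elements}
\label{sec:minimal}

The next lemma is a variant of~\cite[Lemma~1]{NS:2008}. We prove it by the
rewriting that opens the proof of~\cite[Proposition~3]{NS:2008}.

\begin{lemma}
\label{lem:end}
Let $w$ be a word of length at least two that is lexicographically minimal
in its class. Then its smallest letter comes first if $w$ is positive, and
last if $w$ is negative.
\end{lemma}

\begin{proof}
Suppose that the smallest letter $a$ is at neither end, so that $w$ has a
factor $xay$. By~\eqref{eq:jump} we may replace this factor by $ayx$ if
$x<y$, and by $yxa$ if $y<x$. In both cases the word becomes
lexicographically smaller, a contradiction. Hence $a$ is first or last, and
the sign decides which.
\end{proof}

\begin{corollary}
\label{cor:range}
The inversion numbers of the positive arrangements of $m\ge2$ letters are
exactly $0,1,\dots,\binom{m-1}2$. Those of the negative arrangements are
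exactly $m-1,m,\dots,\binom m2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:end} and Remark~\ref{rem:invariants}, the positive words
have the same inversion numbers as the words $au$, where $a$ is the smallest
letter and $u$ is any arrangement of the other $m-1$ letters. Since
$\inv(au)=\inv(u)$, the first claim follows from Remark~\ref{rem:all}.
Reversal gives the second.
\end{proof}

\section{Characterization of the classes}
\label{sec:characterization}

We can now prove the main result.

\begin{theorem}[Novelli and Schilling]
\label{thm:classes}
Let $n\ge2$ and $\sigma,\tau\in S_n$. Then $\sigma\equiv\tau$ if and only if
$\inv(\sigma)=\inv(\tau)$ and the letters $1$ and $n$ have the same relative
order in $\sigma$ and $\tau$. There are exactly $n^2-3n+4$ forgotten classes
in $S_n$.
\end{theorem}

\begin{proof}
The conditions are necessary by Remark~\ref{rem:invariants}. We prove that
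they are sufficient by induction on $n$, the case $n=2$ being clear.

Let $n\ge3$, and let $\sigma$ and $\tau$ have the same sign and $k$
inversions each. By Remark~\ref{rem:rev} we may assume that they are
positive, and then by Lemma~\ref{lem:end} that $\sigma=1u$ and $\tau=1v$.
The words $u$ and $v$ are arrangements of $2,\dots,n$ with $k$ inversions.
If they have the same sign, then $u\equiv v$ by induction and we are done.

Otherwise, say that $u$ is positive and $v$ is negative.
Corollary~\ref{cor:range} gives
\begin{equation}
n-2\le k\le\binom{n-2}2=(n-3)+\binom{n-3}2,
\end{equation}
which forces $n\ge5$. Thus $k-(n-3)$ and $k-(n-2)$ both lie between $0$ and
$\binom{n-3}2$. By Remark~\ref{rem:all} we can choose
\begin{itemize}
\item an arrangement $p$ of $3,\dots,n-2,n$ with $k-(n-3)$ inversions;
\item an arrangement $q$ of $3,\dots,n-2,n-1$ with $k-(n-2)$ inversions.
\end{itemize}
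The words $(n{-}1)\,2\,p$ and $n\,2\,q$ both have $k$ inversions. The first
is positive and the second is negative, so by induction they are equivalent
to $u$ and $v$ respectively. The words $1\,(n{-}1)\,p$ and $1\,n\,q$ are
positive arrangements of $1,3,\dots,n$ with $k-1$ inversions, so by
induction they are equivalent to each other. Therefore
\begin{equation}
\label{eq:chain}
1\,u\;\equiv\;1\,(n{-}1)\,2\,p\;\equiv\;2\,1\,(n{-}1)\,p
\;\equiv\;2\,1\,n\,q\;\equiv\;1\,n\,2\,q\;\equiv\;1\,v,
\end{equation}
where the second and fourth steps are~\eqref{eq:jump} with $b=2$. This
completes the induction.

By Corollary~\ref{cor:range} there are thus $\binom{n-1}2+1$ classes of each
sign, and $n^2-3n+4$ in all.
\end{proof}

\begin{example}
The chain is first needed for $n=5$ and $k=3$, where $p=53$ and $q=34$. For
$u=2543$ and $v=3452$ it reads
\begin{equation}
12543\equiv14253\equiv21453\equiv21534\equiv15234\equiv13452.
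\end{equation}
So the five-letter identity used in~\cite{NS:2008} is an instance of the
general step.
\end{example}

\section{Application to canonical elements}
\label{sec:patterns}

In this section we deduce the description of the canonical elements given
in~\cite[Section~3]{NS:2008}. A word \emph{avoids} a pattern if none of its
subwords, consecutive or not, has its letters in the same relative order as
the pattern. Call a word \emph{least} if it is lexicographically minimal
among all arrangements of its letters with the same inversion number.

\begin{lemma}
\label{lem:least}
A word is least if and only if it avoids $213$, $312$, and $2341$.
\end{lemma}

\begin{proof}
For $u=u_1\cdots u_m$, let $c_i$ count the letters to the right of $u_i$
that are smaller than $u_i$. This is the Lehmer code. It maps the
arrangements of the letters bijectively onto the integer sequences with
$0\le c_i\le m-i$, preserves the lexicographic order, and has sum $\inv(u)$.
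There is a lexicographically smaller code with the same sum exactly when
$c_i>0$ and $c_j<m-j$ for some $i<j$. So $u$ fails to be least exactly when,
for some $i<j$, the letter $u_i$ has a smaller letter to its right and $u_j$
has a larger letter to its right.

The first two letters of an occurrence of $213$, $312$, or $2341$ form such
a pair. Conversely, suppose that $u$ has such a pair and avoids $213$ and
$312$. Then $u$ increases up to its largest letter $u_r$ and decreases
afterwards. It follows that $i<j<r$, and that the smaller letter to the
right of $u_i$ comes after $u_r$. Together with $u_iu_ju_r$ it forms the
pattern $2341$.
\end{proof}

\begin{corollary}
For $n\ge2$, a permutation $\sigma\in S_n$ is lexicographically minimal in
its forgotten class if and only if it avoids $213$, $312$, $13452$, and
$34521$.
\end{corollary}

\begin{proof}
Either condition forces the letter $1$ to an end of $\sigma$: the first by
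Lemma~\ref{lem:end}, and the second because $213$ and $312$ are avoided. So
let $\sigma=1u$ or $\sigma=u1$. By Lemma~\ref{lem:end}, the minimal element
of the class has $1$ at the same end as $\sigma$. By
Theorem~\ref{thm:classes}, the elements of the class with $1$ at that end
are obtained by replacing $u$ with any rearrangement having the same
inversion number. Hence $\sigma$ is minimal if and only if $u$ is least.

The letter $1$ of $\sigma$ lies in no occurrence of $213$ or $312$. It
extends any occurrence of $2341$ in $u$ to one of $13452$ or $34521$.
Conversely, deleting the smallest letter from an occurrence of $13452$ or
$34521$ in $\sigma$ leaves an occurrence of $2341$ in $u$. So $\sigma$ avoids
the four patterns if and only if $u$ avoids $213$, $312$, and $2341$, and
Lemma~\ref{lem:least} finishes the proof.
\end{proof}

\end{document}
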